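\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakw}{\mathfrak{w}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakT}{\mathfrak{T}}
\newcommand{\frakU}{\mathfrak{U}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\ue}{\mathrm{e}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\discr}{discr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
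\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title[Periodically modulated Sturm--Liouville operators]
{The spectral density of periodically modulated Sturm--Liouville operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34B24, 34L05; Secondary 34B20}
\keywords{Sturm--Liouville operators; spectral density; Tur\'an determinants;
Christoffel--Darboux kernels; Carmona's formula}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Swiderski and Trojan on Christoffel--Darboux kernels and the
spectral density of Sturm--Liouville operators with periodically modulated parameters. Both objects are
computed from one scalar sequence, whose asymptotic behavior is needed only on the real line. The argument
dispenses with three of the original hypotheses. It also confirms the conjecture that the density is
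determined by the limit of Tur\'an determinants.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, \emph{Sturm--Liouville parameters} are real functions $(p,q,w)$ on $[0,\infty)$ such that
$p$ is positive and locally absolutely continuous, $q$ and $w$ are locally integrable, and $w>0$ almost
everywhere. They define the expression
\[
    \tau u = \frac{1}{w}\big(-(pu')' + qu\big).
\]
For $z \in \CC$ and $\eta$ in the unit circle $\sS^1 \subset \RR^2$, let $\sfs_\eta(\cdot;z)$ and
$\sfc_\eta(\cdot;z)$ solve $\tau u = zu$ with $(u(0),pu'(0))$ equal to $(\eta_1,\eta_2)$ and $(\eta_2,-\eta_1)$,
respectively. The diagonal of the \emph{Christoffel--Darboux kernel} is
\[
    K_L(\lambda,\lambda;\eta) = \int_0^L \sfs_\eta(x;\lambda)^2 w(x) \ud x, \qquad L>0,\ \lambda \in \RR.
\]

By Weyl's alternative, the property that all solutions of $\tau u = zu$ lie in $L^2(w)$ holds either for every
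$z \in \CC$ (the \emph{limit circle case}) or for none (the \emph{limit point case}). In the latter case $\tau$ is
self-adjoint under the boundary condition $\eta_2 u(0) = \eta_1 pu'(0)$, and for $\Im z>0$ there is exactly one
number $m_\eta(z)$ with $\sfc_\eta + m_\eta(z)\sfs_\eta \in L^2(w)$. Moreover, $m_\eta$ is a Herglotz function,
that is, a holomorphic self-map of the upper half-plane. The measure $\mu_\eta$ in its Herglotz representation
is the \emph{spectral measure}. For these facts see, e.g., \cite[Chapter 9]{Teschl}.

Fix $\omega>0$. For a function $f$ on $[0,\infty)$ we write $f_n(t) = f(t+n\omega)$ and
$\|f\|_1 = \int_0^\omega |f(t)| \ud t$. Following \'Swiderski and Trojan \cite{ST}, we call $(p,q,w)$
\emph{$\omega$-periodically modulated} if for some $\omega$-periodic Sturm--Liouville parameters
$(\frakp,\frakq,\frakw)$,
\begin{equation}
    \label{eq:mod}
    \lim_{n\to\infty} \bigg(
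    \Big\|\frac{w_n}{p_n}\Big\|_1 +
    \Big\|\frac{q_n}{p_n} - \frac{\frakq}{\frakp}\Big\|_1 +
    \Big\|\frac{p_n'}{p_n} - \frac{\frakp'}{\frakp}\Big\|_1 \bigg) = 0.
\end{equation}
Let $\frakT(\omega;z)$ be the \emph{monodromy matrix} of the equation $-(\frakp u')' + \frakq u = z \frakw u$.
It sends $(u(0),u'(0))^t$ to $(u(\omega),u'(\omega))^t$, and its discriminant is
$\discr \frakT = (\tr \frakT)^2 - 4$. Regularity is expressed by the condition of Stolz \cite{Stolz},
\begin{equation}
    \label{eq:stolz}
    \sum_{n=0}^\infty \|f_{n+1} - f_n\|_1 < \infty
    \qquad\text{for each } f \in \Big\{\frac{q}{p}, \frac{w}{p}, \frac{p'}{p}\Big\}.
\end{equation}
Lastly, the \emph{Carleman condition} reads
\begin{equation}
    \label{eq:carleman}
    \lim_{L\to\infty} \rho_L = \infty, \qquad\text{where}\quad \rho_L = \int_0^L \frac{w(x)}{p(x)} \ud x.
\end{equation}
Our purpose is to give a short proof of the main result of \cite{ST}.

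\begin{maintheorem}
    \label{thm:A}
    Let $(p,q,w)$ be $\omega$-periodically modulated parameters which satisfy \eqref{eq:stolz} and
    $|\tr \frakT(\omega;0)|<2$. If \eqref{eq:carleman} fails, then $\tau$ is in the limit circle case.
    Assume now that \eqref{eq:carleman} holds and that, for some $s \in [0,\omega]$,
    \begin{equation}
        \label{eq:profile}
        \lim_{n\to\infty} \int_0^\omega
        \bigg| \frac{1}{\gamma_n(s)} \frac{w_n(s+t)}{p_n(s+t)}
        - \frac{1}{\gamma}\frac{\frakw(s+t)}{\frakp(s+t)} \bigg| \ud t = 0,
    \end{equation}
    where $\gamma_n(s) = \int_s^{s+\omega} w_n/p_n$ and $\gamma = \int_0^\omega \frakw/\frakp$.
    Then $\tau$ is in the limit point case, the limit
    \begin{equation}
        \label{eq:g}
        g(\lambda;\eta) = \lim_{L\to\infty} \frac{1}{\rho_L} K_L(\lambda,\lambda;\eta)
    \end{equation}
    exists locally uniformly on $\RR\times\sS^1$, and $g$ is positive and continuous. Furthermore, each
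    $\mu_\eta$ is absolutely continuous, with the density
    \begin{equation}
        \label{eq:density}
        \mu_\eta'(\lambda) = \frac{1}{\pi}
        \frac{|\partial_z \tr \frakT(\omega;0)|}{\gamma \sqrt{-\discr \frakT(\omega;0)}}
        \frac{1}{g(\lambda;\eta)}, \qquad \lambda \in \RR.
    \end{equation}
\end{maintheorem}

In \cite[Theorem A]{ST} it is also assumed that $p(x) \to \infty$, and that $\sum_n w_n/p_n = \infty$ and
$w_{n+1}/w_n \to 1$ almost everywhere. We need none of these three conditions.

The proof in \cite{ST}, which is the only one we know, begins by diagonalizing the transfer matrices. This gives
the asymptotic behavior of solutions for real $z$, and then \eqref{eq:g}. To reach \eqref{eq:density}, its
authors carry out a second asymptotic analysis for non-real $z$, based on a Levinson-type theorem. They deduce
the convergence of the eigenvalue counting measures through Hadamard factorization and Cauchy transforms, and
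compare the resulting density of states with \eqref{eq:g}. Along the way they introduce the
\emph{Tur\'an determinant}
\[
    \scrD(x,\eta;\lambda) =
    \sfs_\eta(x+\omega;\lambda)\,\sfs_\eta'(x;\lambda) - \sfs_\eta(x;\lambda)\,\sfs_\eta'(x+\omega;\lambda).
\]
They prove that $p|\scrD|$ converges along each progression $x = t+n\omega$, see \cite[Theorem C]{ST}, and they
conjecture that the limit is related to $\mu_\eta$, observing that this would lead to the density more directly.
Our argument confirms the conjecture. It also shows that the density is continuous and positive whether or not
\eqref{eq:profile} holds.

\begin{maintheorem}
    \label{thm:B}
    Let $(p,q,w)$ be $\omega$-periodically modulated parameters which satisfy \eqref{eq:stolz},
    \eqref{eq:carleman} and $|\tr \frakT(\omega;0)|<2$. Then $\tau$ is in the limit point case, each $\mu_\eta$
    is absolutely continuous with a positive continuous density, and
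    \[
        \lim_{x\to\infty} p(x)|\scrD(x,\eta;\lambda)| = \frac{\sqrt{-\discr \frakT(\omega;0)}}{2\pi \mu_\eta'(\lambda)}
    \]
    locally uniformly with respect to $(\lambda,\eta) \in \RR\times\sS^1$.
\end{maintheorem}

For Jacobi matrices the corresponding formula is due to Geronimo and Van Assche \cite{GVA} in the asymptotically
periodic case, and to \'Swiderski \cite{PeriodicII} in the periodically modulated case.

Let us describe the proof. We fix a suitably normalized complex eigenvector $v$ of $\frakT(\omega;0)$ and
consider the numbers
\[
    a_n = \sqrt{p(n\omega)} \big( v_1 \sfs_\eta'(n\omega;z) - v_2 \sfs_\eta(n\omega;z) \big).
\]
There are three steps, each resting on a single identity.
\begin{enumerate}
    \item Transfer matrices preserve determinants. Hence, on the real line, $|a_n|^2$ converges to a positive
    continuous function $h$ (Proposition~\ref{prop:h}).
    \item A telescoping sum gives $K_L \sim \frac{h}{2}\int_0^L |\psi|^2 w/p$, where $\psi$ comes from the
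    Floquet solution determined by $v$ (Proposition~\ref{prop:K}).
    \item Green's formula shows that $\pi^{-1}|a_n|^{-2} \ud\lambda$ converges to $\mu_\eta$
    (Proposition~\ref{prop:mu}). Thus $\mu_\eta' = 1/(\pi h)$.
\end{enumerate}
In particular, we use no diagonalization of the variable transfer matrices, no asymptotic formulas for solutions
off the real line, and no density of states. Apart from elementary facts on linear differential equations and the
Weyl theory recalled above, we quote only two standard properties of Herglotz functions. They are stated in
Section~\ref{sec:density}.

Each step has a precedent. The sequence $(a_n)$ is a variant of the generalized Pr\"ufer variable of Kiselev,
Remling and Simon \cite{KRS}. The first step is the method of Tur\'an determinants, see
\cite{GVA,PeriodicI,ST}, which becomes very short once the transfer matrices have determinant one. The second
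is a summation by parts in the spirit of \cite[Lemma 4.1]{ChristoffelI}. We perform it after integrating over a
period rather than before, and this removes the pointwise hypotheses on $w$. The third is a form of Carmona's
formula \cite{Carmona}, proved by the known device of a non-real boundary condition, cf.\ \cite{Pearson,Simon}.
For Jacobi matrices, the resemblance to Carmona's formula was noticed in \cite[Section 4]{PeriodicII}, along
with the obstacle that its denominator is not the quadratic form which is known to converge. We overcome this by
letting the boundary condition depend on the endpoint, so that the denominator is exactly $|a_n|^2$.

Section~\ref{sec:transfer} prepares the transfer matrices and the Floquet solution. The three steps occupy
Sections~\ref{sec:turan}, \ref{sec:kernel} and \ref{sec:density}, and the last of these ends with the proofs of
both theorems.

\subsection*{Notation}
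From now on we assume \eqref{eq:mod}, \eqref{eq:stolz} and $|\tr\frakT(\omega;0)|<2$. We fix an arbitrary compact
interval $I \subset \RR$. All the symbols $O(\cdot)$ and $o(\cdot)$ are uniform with respect to $\lambda \in I$,
$\eta \in \sS^1$ and $t \in [0,\omega]$. By $\det(y,\tilde y)$ we mean the determinant of the matrix with columns
$y,\tilde y \in \CC^2$, and $e_1,e_2$ is the standard basis.

\section{Transfer matrices}
\label{sec:transfer}

\subsection{Normalization}
To a solution $u$ of $\tau u = zu$ we attach the vector $\mathbf{u} = \sqrt{p}\,(u,u')^t$. Then
$\det(\mathbf{u},\tilde{\mathbf{u}}) = p(u\tilde u' - u'\tilde u)$ is the Wronskian, and
\[
    \mathbf{u}' = b\,\mathbf{u}, \qquad\text{where}\quad
    b(\cdot;z) =
    \begin{pmatrix}
        \frac{p'}{2p} & 1 \\[2pt]
        \frac{q - zw}{p} & -\frac{p'}{2p}
    \end{pmatrix}.
\]
Let $\frakb$ be the same matrix built from $(\frakp,\frakq,\frakw)$. We define $U_n(t;z)$ and $\frakU(t;z)$ by
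\[
    U_n' = b_n U_n, \qquad \frakU' = \frakb\,\frakU, \qquad U_n(0;z) = \frakU(0;z) = \Id,
\]
so that $\mathbf{u}(t+n\omega) = U_n(t;z)\mathbf{u}(n\omega)$. Since $b$ and $\frakb$ have trace zero,
$\det U_n = \det \frakU = 1$. Since $\frakp(\omega) = \frakp(0)$, we have $\frakU(\omega;z) = \frakT(\omega;z)$.
We abbreviate
\[
    X_n(z) = U_n(\omega;z), \qquad \frakU(t) = \frakU(t;0), \qquad \frakX = \frakT(\omega;0).
\]
If $U' = BU$ and $\tilde U' = \tilde B \tilde U$ with $U(0) = \tilde U(0) = \Id$, then Gronwall's inequality gives
\[
    \sup_{t\in[0,\omega]} \|U(t) - \tilde U(t)\| \leq \ue^{\|B\|_1 + \|\tilde B\|_1} \|B - \tilde B\|_1.
\]
By \eqref{eq:mod}, $\|b_n(\cdot;\lambda) - \frakb(\cdot;0)\|_1 = o(1)$, and by \eqref{eq:stolz}, the numbers
$\sup_{\lambda \in I}\|b_n(\cdot;\lambda) - b_{n-1}(\cdot;\lambda)\|_1$ are summable. Therefore,
\begin{equation}
    \label{eq:U}
    U_n(t;\lambda) = \frakU(t) + o(1),
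    \qquad\text{and}\qquad
    \sum_{n=1}^\infty \sup_{\lambda \in I} \|X_n(\lambda) - X_{n-1}(\lambda)\| < \infty.
\end{equation}

\subsection{The Floquet solution}
The matrix $\frakX$ is real, with $\det\frakX = 1$ and $|\tr\frakX|<2$. Hence it has non-real eigenvalues
$\ue^{\pm i\theta}$ and linearly independent eigenvectors $v,\bar v$. The number $\det(\bar v,v)$ is purely
imaginary and non-zero. After rescaling $v$, and replacing $(v,\theta)$ by $(\bar v,-\theta)$ if necessary, we have
\[
    \frakX v = \ue^{i\theta} v, \qquad \det(\bar v,v) = 2i, \qquad \sqrt{-\discr\frakX} = 2|\sin\theta| > 0.
\]
Expanding a real vector in the basis $v,\bar v$ by Cramer's rule, we obtain
\begin{equation}
    \label{eq:coord}
    y = \Im(\bar a v) \quad\text{and}\quad \frakX y = \Im(\bar a \ue^{i\theta} v),
    \qquad\text{for } y \in \RR^2 \text{ and } a = \det(v,y).
\end{equation}
For $t \geq 0$, let $\psi(t)$ be the first component of $\frakU(t)v$. Since $\frakU(t+\omega) = \frakU(t)\frakX$, the
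continuous function $|\psi|$ is $\omega$-periodic. It has no zeros, because $(\bar\psi,\psi)$ is the first row of the
invertible matrix with columns $\frakU\bar v,\frakU v$. The following classical formula accounts for the constant in
\eqref{eq:density}.

\begin{lemma}
    \label{lem:trace}
    We have
    \[
        \partial_z \tr\frakT(\omega;0) = -\sin\theta \int_0^\omega |\psi(t)|^2 \frac{\frakw(t)}{\frakp(t)} \ud t.
    \]
\end{lemma}
\begin{proof}
    Variation of parameters gives
    $\partial_z\frakU(\omega;0) = \frakX\int_0^\omega \frakU^{-1}(\partial_z\frakb)\,\frakU \ud t$, where
    $\partial_z\frakb = -(\frakw/\frakp)\,e_2e_1^t$. Hence
    \[
        \partial_z\tr\frakT(\omega;0) =
        -\int_0^\omega \big(e_1^t\,\frakU\,\frakX\,\frakU^{-1}e_2\big) \frac{\frakw}{\frakp} \ud t.
    \]
    For $y = \frakU^{-1}e_2$ we have $\det(v,y) = \det(\frakU v,e_2) = \psi$. Thus, by \eqref{eq:coord},
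    $e_1^t\,\frakU\,\frakX y = \Im(\bar\psi\,\ue^{i\theta}\psi) = |\psi|^2\sin\theta$.
\end{proof}

\section{Tur\'an determinants}
\label{sec:turan}
Let $\mathbf{s}_\eta$ and $\mathbf{c}_\eta$ be the vectors attached to $\sfs_\eta$ and $\sfc_\eta$. We set
\[
    y_n = \mathbf{s}_\eta(n\omega;z), \qquad a_n = a_n(z;\eta) = \det(v,y_n),
\]
so that $y_{n+1} = X_n y_n$. In this section and the next, $z = \lambda$ is real. Then $y_n$ is a non-zero real
vector, and \eqref{eq:coord} yields
\begin{equation}
    \label{eq:form}
    0 < \|y_n\| \leq \|v\|\,|a_n|,
    \qquad\text{and}\qquad
    \det(\frakX y_n,y_n) = \Im\big(\bar a_n \ue^{i\theta}\det(v,y_n)\big) = |a_n|^2\sin\theta.
\end{equation}

\begin{proposition}
    \label{prop:h}
    The sequences $|a_n|^2$ and $S_n = \det(y_{n+1},y_n)/\sin\theta$ converge locally uniformly on
    $\RR\times\sS^1$ to the same positive continuous function $h$.
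\end{proposition}
\begin{proof}
    Since $X_n = \frakX + o(1)$, by \eqref{eq:form} we have
    \begin{equation}
        \label{eq:S}
        S_n = \frac{\det(X_n y_n,y_n)}{\sin\theta} = |a_n|^2\big(1+o(1)\big).
    \end{equation}
    In particular, for large $n$, $S_n$ is positive on $I\times\sS^1$ and $\|y_n\|^2 = O(S_n)$. As
    $\det X_{n-1} = 1$, we have $\det(y_n,y_{n-1}) = \det(X_{n-1}y_n,y_n)$. Hence
    \[
        S_n - S_{n-1} = \frac{\det\big((X_n - X_{n-1})y_n,y_n\big)}{\sin\theta} = O\big(\|X_n - X_{n-1}\|\big) S_n,
    \]
    and so $\log S_n - \log S_{n-1} = O(\|X_n - X_{n-1}\|)$ for large $n$. By \eqref{eq:U}, the continuous functions
    $\log S_n$ converge uniformly on $I\times\sS^1$. Together with \eqref{eq:S}, this proves the proposition.
\end{proof}

\begin{corollary}
    \label{cor:asym}
    We have $y_n = O(1)$, and
    \begin{align}
        \label{eq:rot}
        a_{n+1} &= \ue^{-i\theta} a_n + o(1), \\
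        \label{eq:asym}
        \sqrt{p(t+n\omega)}\,\sfs_\eta(t+n\omega;\lambda) &= \Im\big(\bar a_n \psi(t)\big) + o(1).
    \end{align}
    In particular, $p\,\sfs_\eta^2 = O(1)$ on $[0,\infty)$, and if \eqref{eq:carleman} fails, then $\tau$ is in the
    limit circle case.
\end{corollary}
\begin{proof}
    The bound on $y_n$ follows from \eqref{eq:form} and Proposition~\ref{prop:h}. Thus, by \eqref{eq:U},
    $U_n(t;\lambda)y_n = \frakU(t)y_n + o(1)$. Since $y_n = \Im(\bar a_n v)$, the first component of this equality is
    \eqref{eq:asym}. Taking $t=\omega$ we get \eqref{eq:rot}, because
    $\det(v,\frakX y_n) = \det(\frakX^{-1}v,y_n) = \ue^{-i\theta}a_n$. Finally, $\sfs_\eta^2 w = O(w/p)$, so if
    \eqref{eq:carleman} fails, then $\sfs_\eta(\cdot;\lambda) \in L^2(w)$ for every $\eta$.
\end{proof}

\section{Christoffel--Darboux kernels on the diagonal}
\label{sec:kernel}
We now square \eqref{eq:asym} and show that the oscillating term is negligible.

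\begin{proposition}
    \label{prop:K}
    If \eqref{eq:carleman} holds, then, as $L \to \infty$,
    \begin{equation}
        \label{eq:K}
        K_L(\lambda,\lambda;\eta) = \frac{h(\lambda;\eta)}{2}\int_0^L |\psi(x)|^2\frac{w(x)}{p(x)} \ud x + o(\rho_L),
    \end{equation}
    and $\tau$ is in the limit point case.
\end{proposition}
\begin{proof}
    Put $r = w/p$. By \eqref{eq:asym}, Proposition~\ref{prop:h} and the identity
    $2(\Im\xi)^2 = |\xi|^2 - \Re(\xi^2)$,
    \begin{equation}
        \label{eq:cell}
        2\int_{n\omega}^{(n+1)\omega} \sfs_\eta^2\, w \ud x
        = h\int_0^\omega |\psi|^2 r_n \ud t - \Re\beta_n + o(\|r_n\|_1),
        \qquad\text{where}\quad
        \beta_n = \bar a_n^2\int_0^\omega \psi^2 r_n \ud t.
    \end{equation}
    The sequence $(\beta_n)$ is uniformly bounded, and by \eqref{eq:rot},
    \begin{align*}
        \beta_{n+1} - \ue^{2i\theta}\beta_n
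        &= \bar a_{n+1}^2\int_0^\omega \psi^2 (r_{n+1} - r_n) \ud t
        + \big(\bar a_{n+1}^2 - \ue^{2i\theta}\bar a_n^2\big)\int_0^\omega \psi^2 r_n \ud t \\
        &= O(\|r_{n+1} - r_n\|_1) + o(\|r_n\|_1).
    \end{align*}
    We sum this over $0 \leq n<N$. By \eqref{eq:stolz}, the first error terms add up to $O(1)$. The second ones add
    up to $o(\rho_{N\omega})$, because $\sum_{n<N}\|r_n\|_1 = \rho_{N\omega} \to \infty$. Therefore,
    \[
        (1 - \ue^{2i\theta})\sum_{n<N}\beta_n = \beta_0 - \beta_N + O(1) + o(\rho_{N\omega}) = o(\rho_{N\omega}).
    \]
    Since $\ue^{2i\theta} \neq 1$ and $|\psi|$ is periodic, summing \eqref{eq:cell} gives \eqref{eq:K} for
    $L = N\omega$. Passing to $L \in [N\omega,(N+1)\omega]$ changes $K_L$, $\rho_L$ and the integral in \eqref{eq:K}
    by $O(\|r_N\|_1) = o(1)$, so \eqref{eq:K} holds in general. As $h>0$ and $\inf|\psi|>0$, it follows that
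    $K_L \to \infty$, that is, $\sfs_\eta(\cdot;\lambda) \notin L^2(w)$.
\end{proof}

\section{The spectral density}
\label{sec:density}
We use two standard properties of Herglotz functions (see, e.g., \cite[Chapter 7]{Lukic}).
\begin{itemize}
    \item[(H1)] If a Herglotz function $F$ extends continuously to $\RR$, then its representing measure is
    $\pi^{-1}\Im F(\lambda) \ud\lambda$.
    \item[(H2)] If Herglotz functions converge pointwise on the upper half-plane to a Herglotz function, then their
    representing measures converge to that of the limit \emph{vaguely}, that is, against every compactly supported
    continuous function on $\RR$.
\end{itemize}

\begin{proposition}
    \label{prop:mu}
    If $\tau$ is in the limit point case, then for each $\eta \in \sS^1$,
    \begin{equation}
        \label{eq:mu}
        \mu_\eta({\rm d}\lambda) = \frac{{\rm d}\lambda}{\pi h(\lambda;\eta)}.
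    \end{equation}
\end{proposition}
\begin{proof}
    For $n \geq 1$ and $\Im z \geq 0$, let $u$ be the solution of $\tau u = zu$ with $\mathbf{u}(n\omega) = v$. Since
    $\det(\mathbf{c}_\eta,\mathbf{s}_\eta) \equiv 1$, Cramer's rule at $n\omega$ gives
    \[
        u = a_n\sfc_\eta + d_n\sfs_\eta, \qquad\text{where}\quad d_n = \det\big(\mathbf{c}_\eta(n\omega;z),v\big).
    \]
    Both $a_n$ and $d_n$ are entire in $z$. The function $\det(\bar{\mathbf{u}},\mathbf{u}) = p(\bar u u' - \bar u' u)$
    equals $2i\,\Im(\bar a_n d_n)$ at $0$ and $2i$ at $n\omega$, and its derivative is $-2i(\Im z)|u|^2w$. Hence
    \[
        \Im(\bar a_n d_n) = 1 + \Im z\int_0^{n\omega}|u|^2 w \ud x.
    \]
    Consequently, $a_n$ has no zeros with $\Im z \geq 0$, and $F_n = d_n/a_n$ satisfies
    \begin{equation}
        \label{eq:green}
        \Im F_n(z) = \frac{1}{|a_n(z;\eta)|^2} + \Im z\int_0^{n\omega}\big|\sfc_\eta + F_n(z)\sfs_\eta\big|^2 w \ud x.
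    \end{equation}
    Thus $F_n$ is a Herglotz function, and by (H1) its measure is $\pi^{-1}|a_n(\lambda;\eta)|^{-2}\ud\lambda$.

    Fix $z$ with $\Im z>0$. By \eqref{eq:green}, whenever $n\omega \geq L > 0$, the point $F_n(z)$ lies in the Weyl disc
    \[
        \bigg\{m \in \CC : \Im z\int_0^L |\sfc_\eta + m\,\sfs_\eta|^2 w \ud x \leq \Im m\bigg\},
    \]
    which is compact. So the sequence $(F_n(z))$ is bounded, and each of its limit points $m$ lies in all of these
    discs. Then $\sfc_\eta + m\,\sfs_\eta \in L^2(w)$, that is, $m = m_\eta(z)$. Hence $F_n \to m_\eta$ pointwise, and
    by (H2) the measures $\pi^{-1}|a_n|^{-2}\ud\lambda$ converge vaguely to $\mu_\eta$. By Proposition~\ref{prop:h}
    their densities converge locally uniformly to $1/(\pi h)$, which proves \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
    The limit circle assertion is contained in Corollary~\ref{cor:asym}. Assume \eqref{eq:carleman} and
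    \eqref{eq:profile}. By Proposition~\ref{prop:K}, $\tau$ is in the limit point case. By Lemma~\ref{lem:trace},
    \[
        \kappa := \frac{1}{2\gamma}\int_0^\omega |\psi|^2\frac{\frakw}{\frakp} \ud t
        = \frac{|\partial_z\tr\frakT(\omega;0)|}{\gamma\sqrt{-\discr\frakT(\omega;0)}},
    \]
    and $\kappa>0$. Since $|\psi|^2$ is bounded and periodic, \eqref{eq:profile} implies that
    \[
        \frac{1}{2}\int_{s+n\omega}^{s+(n+1)\omega} |\psi|^2\frac{w}{p} \ud x
        = \big(\kappa + o(1)\big)\int_{s+n\omega}^{s+(n+1)\omega}\frac{w}{p} \ud x.
    \]
    We sum over all $n \geq 0$ with $s+(n+1)\omega \leq L$. The rest of $[0,L]$ consists of two intervals of length at
    most $\omega$, over which the integral of $w/p$ is $O(1)$. Hence
    $\frac12\int_0^L|\psi|^2 w/p = (\kappa + o(1))\rho_L$, and \eqref{eq:K} gives \eqref{eq:g} with the positive
    continuous function $g = \kappa h$. By \eqref{eq:mu}, $\mu_\eta$ is absolutely continuous with the density
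    $\kappa/(\pi g)$, which is \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
    In view of Propositions~\ref{prop:K} and \ref{prop:mu}, only the limit remains to be computed. For
    $x = t+n\omega$, by \eqref{eq:U}, $\det\frakU(t) = 1$ and Proposition~\ref{prop:h},
    \[
        \sqrt{p(x+\omega)p(x)}\,\scrD(x,\eta;\lambda)
        = \det\big(U_{n+1}(t;\lambda)y_{n+1},U_n(t;\lambda)y_n\big)
        = h(\lambda;\eta)\sin\theta + o(1).
    \]
    By \eqref{eq:mod}, $\log\big(p(x+\omega)/p(x)\big) = \int_x^{x+\omega}p'/p$ tends to
    $\int_0^\omega\frakp'/\frakp = 0$. Thus $p|\scrD| \to h|\sin\theta|$. Since $h = 1/(\pi\mu_\eta')$ and
    $2|\sin\theta| = \sqrt{-\discr\frakT(\omega;0)}$, the theorem follows.
\end{proof}

\end{document}
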